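\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sL}{\mathscr L}
\newcommand{\sC}{\mathscr C}
\newcommand{\sS}{\mathscr S}
\newcommand{\sK}{\mathscr K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
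\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Near-sphere lattices up to contact]{Near-sphere lattices with constant nonlocal mean curvature: continuation up to contact, uniqueness and minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e, Fall, and Weth constructed lattices of near-spheres in $\R^N$ with constant nonlocal mean curvature, provided the near-spheres are far apart. For rectangular lattices of any dimension $M\le N$, we prove that their branch continues until neighboring components touch, so that every possible distance between components is attained. In the limit we obtain a periodic set with constant nonlocal mean curvature whose components meet at isolated singular points. For an arbitrary lattice, we show that their sets are the only solutions generated by a set of small diameter, and the only minimizers of the periodic fractional perimeter for small volumes. We also prove that no locally finite union of two or more separated round balls has constant nonlocal mean curvature. This confirms a conjecture of the same authors, for every spacing of the lattice.
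\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $\alpha\in(0,1)$ and $K(z):=|z|^{-N-\alpha}$. The nonlocal mean curvature (NMC) of an open set $E\subset\R^N$ at $x\in\partial E$ is
\[
H_E(x):=PV\int_{\R^N}\bigl(1_{\R^N\setminus E}(y)-1_E(y)\bigr)K(x-y)\,dy .
\]
We fix $\beta\in(\alpha,1)$. The principal value exists if $\partial E$ is of class $C^{1,\beta}$ near $x$, and $H_E$ is the first variation of the fractional perimeter
\[
P(E):=\int_E\int_{\R^N\setminus E}K(x-y)\,dy\,dx .
\]
We call $E$ a CNMC set if $H_E$ is constant on $\partial E$. We write $B$ for the unit ball, $S$ for the unit sphere, and $H_B>0$ for the NMC of $B$.

Balls are the only bounded CNMC sets, by results of Ciraolo, Figalli, Maggi, and Novaga \cite{CFMN} and of Cabr\'e, Fall, Sol\`a-Morales, and Weth \cite{CFSW}. Periodic examples have been found by local bifurcation from straight cylinders \cite{CFSW,CFWd,AB} and by minimization under a volume constraint \cite{DDDV,CCM}. A third family, which is our subject, is due to Cabr\'e, Fall, and Weth \cite{CFW}.

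To describe it, let $1\le M\le N$ and let $\sL$ be the lattice generated by a basis $\mathbf a_1,\dots,\mathbf a_M$ of $\R^M\times\{0\}\subset\R^N$. We put
\[
\sL_*:=\sL\setminus\{0\},\qquad c_0:=\min_{p\in\sL_*}|p|,\qquad
Q:=\Bigl\{\sum_{i=1}^M t_i\mathbf a_i:\ |t_i|<\tfrac12\Bigr\}+\bigl(\{0\}\times\R^{N-M}\bigr).
\]
For a positive function $\psi$ on $S$, let $E_\psi:=\{t\psi(\theta)\theta:\ 0\le t<1,\ \theta\in S\}$. Theorem~1.1 of \cite{CFW} provides $r_0>0$ and a curve of even functions $\varphi_r\in C^{1,\beta}(S)$, $r>r_0$, such that $\varphi_r\to0$ as $r\to\infty$ and $E_{1+\varphi_r}+r\sL$ has constant NMC $H_B$. We prefer to keep the lattice fixed, and so we set
\[
\Omega_r:=r^{-1}E_{1+\varphi_r}.
\]
Then $\Omega_r+\sL$ is a CNMC set made of small near-balls. The curve is unique among even functions close to zero, and $\varphi_r$ is shown in \cite{CFW} to be nonconstant when $M<N$.

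That construction is perturbative, and three questions remain. The first is how far the branch extends. For the classical mean curvature, the spheres of a lattice can be inflated until they are tangent, and the search for nonlocal counterparts of such arrays, tangent or not, is the motivation given in \cite{CFW}. The second is whether $\Omega_r+\sL$ minimizes the periodic fractional perimeter, as expected in \cite{CFW}. For $M=1$, D\'avila, del Pino, Dipierro, and Valdinoci \cite{DDDV} proved that minimizers of small volume in a symmetric class are close in measure to arrays of balls, and Cabr\'e, Csat\'o, and Mas \cite{CCM} list their identification with the sets of \cite{CFW} as an open problem. The recent papers \cite{Br,Se1,Se2} concern sets close to cylinders, or large volumes. The third question is whether $\Omega_r$ can be a round ball when $M=N$. It is conjectured in \cite[Remark 1.2(ii)]{CFW} that the NMC of $B+r\sL$ is nonconstant for every such lattice and all large $r$.

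Our main result answers the first question for rectangular lattices. We denote by $\nu$ the outer unit normal, and we put
\[
\gap(\psi):=\min_{p\in\sL_*}\dist(E_\psi,E_\psi+p).
\]
If the translates of $\ov{E_\psi}$ are disjoint, this number necessarily lies in $(0,c_0)$.

\begin{theorem}\label{th:global}
Let $1\le M\le N$ and $\mathbf a_i=\rho_ie_i$ with $\rho_1,\dots,\rho_M>0$. There exists a connected set $\sC\subset C^{1,\beta}(S)$ of positive smooth functions with the following properties.
\begin{itemize}
\item[(i)] For every $\psi\in\sC$, we have $\ov{E_\psi}\subset Q$ and $E_\psi+\sL$ is a CNMC set. The set $E_\psi$ is invariant under the coordinate reflections and under rotations of the last $N-M$ variables. Moreover, $x_i\nu_i(x)>0$ whenever $x\in\partial E_\psi$ and $x_i\ne0$.
\item[(ii)] $\sC$ contains $r^{-1}(1+\varphi_r)$ for all large $r$.
\item[(iii)] For every $d\in(0,c_0)$ there is $\psi\in\sC$ with $\gap(\psi)=d$.
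\item[(iv)] If $\psi_n\in\sC$ and $\gap(\psi_n)\to0$, then a subsequence of $E_{\psi_n}$ converges in $L^1$ to a bounded star-shaped open set $E_*\subset Q$. The contact set $\ov{E_*}\cap\partial Q$ is nonempty and is contained in $\{\pm\frac{\rho_i}2e_i:\ i\le M\}$. Away from the contact set, $\partial E_*$ is smooth, the convergence is smooth, and $H_{E_*+\sL}$ is equal to a constant. The set $E_*$ is not of class $C^1$ near any contact point.
\end{itemize}
\end{theorem}

For $M=1$, the set $E_*+\sL$ is a chain of bodies of revolution, each touching the next at one point. It is a nonlocal counterpart of the chain of tangent spheres, but the contact is never tangential.

The remaining results hold for every lattice. If $\cE\subset\R^N$ is measurable and $\sL$-periodic, its volume and fractional perimeter per period are
\[
|\cE\cap Q|\qquad\text{and}\qquad P_\sL(\cE):=\int_{\cE\cap Q}\int_{\R^N\setminus\cE}K(x-y)\,dy\,dx .
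\]
For $M=1$ this is the functional studied in \cite{DDDV,CCM}.

\begin{theorem}\label{th:small}
For every lattice $\sL$ there exist $\delta,v_0>0$ such that the following holds.
\begin{itemize}
\item[(i)] Let $E$ be a nonempty open set with $C^{1,\beta}$ boundary and diameter at most $\delta$. If $E+\sL$ is a CNMC set, then $E$ is a translate of $\Omega_r$ for some $r>r_0$.
\item[(ii)] For $v\in(0,v_0)$ there is exactly one $r>r_0$ with $|\Omega_r|=v$. Up to null sets, the minimizers of $P_\sL$ among all measurable $\sL$-periodic sets of volume $v$ per period are precisely the translates of $\Omega_r+\sL$.
\end{itemize}
\end{theorem}

Here and below, $r_0$ is enlarged when necessary. In (i) we do not assume that $E$ is symmetric, connected, or close to a ball.

\begin{theorem}\label{th:round}
Let $E\subset\R^N$ be the union of a locally finite family of at least two open balls with pairwise disjoint closures. Then $H_E$ is nonconstant on the boundary of each of these balls.
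\end{theorem}

The centers and radii are arbitrary. In particular, the conjecture of \cite{CFW} holds without a largeness condition on $r$.

\begin{corollary}
For every lattice $\sL$ and every $r>2/c_0$, the set $B+r\sL$ is not a CNMC set. None of the functions $\varphi_r$, and no function in $\sC$, is constant.
\end{corollary}

\begin{remark}
(i) We do not prove Theorem~\ref{th:global} for nonrectangular lattices, where the reflection inequality of Lemma~\ref{lem:kernel} is not available. We do not claim that $\sC$ is a single curve, nor that $E_*$ is unique. Whether $E_*+\sL$ is also a limit of the Delaunay type sets of \cite{CFWd} remains open.

(ii) Some bound on the diameter is needed in Theorem~\ref{th:small}(i), since the near-ball lattices associated with $\frac12\sL$ are also $\sL$-periodic.
\end{remark}

We now describe the proofs. As in the global bifurcation theory of Rabinowitz \cite{Ra}, a sign condition, here $x_i\nu_i>0$, is preserved along the branch. The main work is to obtain estimates for such solutions which do not degenerate as the gap closes. Since $\nu_i$ is a Jacobi field with one sign in $\{x_i>0\}$, the solutions are stable under perturbations that are odd in $x_i$. Testing stability with a cutoff of $|\nu_i|$ shows that neighboring components cannot be close along a whole piece of a face of $Q$. Stability has been used before to separate sheets of nonlocal minimal surfaces, in \cite{CDSV}. Testing it with high powers of a coordinate times $x\cdot\nu$ rules out long thin solutions. Finally we bound $|\nu_i|$ from below. The Jacobi equation for the normal was used for this purpose by Cabr\'e and Cozzi \cite{CC}, through a weak Harnack inequality; see also \cite{Xu}. We use instead a pointwise comparison with a cutoff function, in the spirit of Korevaar \cite{Ko}. The regularity theory of Fall \cite{Fa} then gives compactness.

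Theorem~\ref{th:small}(i) rests on a moving planes inequality from \cite{CFMN}. We observe that it locates the critical planes with no loss when the volume is small compared with the diameter. Part (ii) is reduced to (i) by a truncation argument and the regularity theory of Figalli, Fusco, Maggi, Millot, and Morini \cite{F2M3}. For Theorem~\ref{th:round} we continue the NMC holomorphically along a great circle and find a singularity.

Section~\ref{s:prelim} contains the functional setting and the tools taken from the literature. In Section~\ref{s:cont} we state the a priori estimates and deduce Theorem~\ref{th:global} from them and from Theorem~\ref{th:small}(i). The estimates are proved in Section~\ref{s:est}. Theorems~\ref{th:small} and~\ref{th:round} are proved in Sections~\ref{s:small} and~\ref{s:round}, which do not depend on Sections~\ref{s:cont} and~\ref{s:est}.

\section{Preliminaries and functional setting}\label{s:prelim}

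The letter $C$ denotes positive constants that may change from line to line. Unless stated otherwise, they depend only on $N$, $\alpha$, $\beta$ and $\sL$. Integrals over hypersurfaces are taken with respect to surface measure.

\subsection{The equation}
Let $W(z):=\sum_{p\in\sL_*}K(z-p)$ and $K_\sL:=K+W$. If $E$ is bounded and the sets $\ov E+p$, $p\in\sL$, are pairwise disjoint, we write $\cE:=E+\sL$ and $\Sigma:=\partial E$. Then
\begin{equation}\label{eq:split}
H_\cE=H_E-2V_E\quad\text{on }\Sigma,\qquad V_E(x):=\int_EW(x-y)\,dy .
\end{equation}
For positive $\psi\in C^{1,\beta}(S)$ such that the sets $\ov{E_\psi}+rp$ are pairwise disjoint, we define
\[
\cH_r(\psi)(\theta):=H_{E_\psi+r\sL}\bigl(\psi(\theta)\theta\bigr),\qquad\theta\in S.
\]
We use the following facts from \cite{CFW}.
\begin{itemize}
\item[(A)] $\cH_r$ is a $C^\infty$ map into $C^{\beta-\alpha}(S)$. For the term $H_{E_\psi}$ this is \cite[Theorem 2.1]{CFW}, where the restriction $\psi<2$ is removed by scaling. The term $V_{E_\psi}$ is an integral with a smooth kernel, as in \cite[Proposition 2.2]{CFW}.
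\item[(B)] As $r\to\infty$ and $\psi\to1$ in $C^{1,\beta}(S)$, the derivative $D\cH_r(\psi)$ converges in norm to a Fredholm operator $T:C^{1,\beta}(S)\to C^{\beta-\alpha}(S)$ of index zero. On the spherical harmonics of each degree, $T$ is multiplication by a constant, which vanishes only for degree one \cite[Section 5]{CFW}.
\item[(C)] The curve $\tau\mapsto\varphi_{1/\tau}$ extends to a $C^2$ curve at $\tau=0$, with value $0$. It is locally unique among even functions, and hence inherits the symmetries of $\sL$ \cite[Proposition 3.2]{CFW}.
\end{itemize}
By (C), the function $\tau\mapsto|\Omega_{1/\tau}|^{1/N}=\tau|E_{1+\varphi_{1/\tau}}|^{1/N}$ is $C^1$ up to $\tau=0$, with positive derivative there. We may therefore assume that
\begin{equation}\label{eq:volmon}
r\mapsto|\Omega_r|\ \text{ decreases strictly to $0$ on }(r_0,\infty).
\end{equation}

\subsection{Regularity}
Suppose that, in suitable coordinates, a set $F$ coincides with $\{x_N<u(x')\}$ in the cylinder $Z=\{|x'|<4\varrho,\ |x_N|<4\Lambda\varrho\}$, where $u(0)=0$ and $u$ has Lipschitz constant at most $\Lambda$. For $\xi\in C_c^\infty(\{|x'|<2\varrho\})$ and small $t$, let $F^t$ be obtained from $F$ by replacing $u$ with $u+t\xi$. If $P(F)<\infty$, we say that $H_F=f$ weakly if
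\[
\frac{d}{dt}\Big|_{t=0}P(F^t)=\int f(x',u(x'))\,\xi(x')\,dx'\qquad\text{for all such }\xi.
\]

\begin{lemma}\label{lem:reg}
Let $f\in C^\infty(\ov Z)$. Assume that $H_F=f$ weakly, or that $u\in C^{1,\beta}$ and $H_F=f$ pointwise on $\partial F\cap Z$. Then $u$ is smooth in $\{|x'|\le\varrho\}$. Its derivatives there are bounded in terms of their order, $N$, $\alpha$, $\varrho$, $\Lambda$, and bounds for $f$ and its derivatives.
\end{lemma}

\begin{proof}
Extend $u$ to a bounded Lipschitz function on $\R^{N-1}$, with subgraph $U$. The function $g(x):=2\int_{\R^N\setminus Z}(1_F-1_U)(y)K(x-y)\,dy$ is smooth in $\frac34Z$, with bounds independent of $F$. It equals $H_U-H_F$ on the graph when these are defined. Integrating out the vertical variables, we find in both cases that
\[
\iint\Theta\Bigl(\frac{u(x')-u(y')}{|x'-y'|}\Bigr)\frac{\xi(x')-\xi(y')}{|x'-y'|^{N-1+\alpha}}\,dx'dy'=\int(f+g)(x',u(x'))\,\xi(x')\,dx',
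\]
where $\Theta(s):=\int_0^s(1+t^2)^{-(N+\alpha)/2}dt$. The same computation shows that $P(F^t)$ is always differentiable at $t=0$ when $P(F)<\infty$.

Theorem 1.5 of \cite{Fa} gives interior estimates for Lipschitz solutions of this equation. A Lipschitz right-hand side yields a $C^{2,\gamma}$ bound for $\gamma<\alpha$. A right-hand side in $C^{m,\gamma}$, with $m\ge1$ and $\alpha+\gamma\neq1$, yields a bound in $C^{m+1+\alpha+\gamma}$. Since our right-hand side is as regular as $u$, the lemma follows by iteration.
\end{proof}

Thus CNMC sets of class $C^{1,\beta}$ are smooth. By interpolation, a sequence of radial functions of CNMC lattices which converges in $C^{1,\beta}(S)$, with bounded curvatures and components staying apart, converges in $C^\infty(S)$.

\subsection{The Jacobi operator}
Let $E$ be as in \eqref{eq:split}, smooth, and such that $H_\cE\equiv h\in\R$. For functions $w$ on $\Sigma$ we put
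\[
Jw(x):=PV\int_\Sigma\bigl(w(x)\,\nu(x)\cdot\nu(y)-w(y)\bigr)K_\sL(x-y)\,dy .
\]
If $E_t$ is a smooth deformation of $E$ with normal velocity $w$, and $x_t\in\partial E_t$ is a smooth curve with $x_0=x$, then
\begin{equation}\label{eq:lin}
\frac d{dt}\Big|_{t=0}H_{E_t+\sL}(x_t)=2Jw(x).
\end{equation}
Indeed, tangential motion does not contribute, because $H_\cE$ is constant. For normal motion, the derivative of $H_{E_t}$ is given by the same expression with $K$ in place of $K_\sL$; see \cite[Appendix B]{DDW} and \cite[Section 6]{F2M3}. The derivative of $V_{E_t}$ is $\int_\Sigma w(y)W(x-y)\,dy+w(x)\,\nu(x)\cdot\nabla V_E(x)$, and $\nabla V_E(x)=-\int_\Sigma\nu(y)W(x-y)\,dy$.

Applying \eqref{eq:lin} to translations gives
\begin{equation}\label{eq:Jnu}
J\nu_i=0,\qquad i=1,\dots,N.
\end{equation}
By the symmetry of the kernel, for smooth $u$ and $w$ we have
\begin{equation}\label{eq:gs}
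\int_\Sigma uw\,J(uw)=\int_\Sigma u^2w\,Jw+\frac12\iint_{\Sigma\times\Sigma}w(x)w(y)\bigl(u(x)-u(y)\bigr)^2K_\sL(x-y)\,dx\,dy .
\end{equation}

In a chart, the kernel of $J$ has an expansion at the diagonal in homogeneous terms of the noninteger degrees $-N-\alpha+j$, $j\ge0$, with smooth coefficients. Hence $J$ is an elliptic pseudodifferential operator of order $1+\alpha$, whose principal symbol is a positive multiple of $|\xi|^{1+\alpha}$. It is symmetric and bounded below in $L^2(\Sigma)$. The standard theory \cite[Chapter 7; Chapter 13, \S8]{Ta} shows that, for $m\geq0$,
\begin{equation}\label{eq:iso}
J+\Lambda:\ C^{m+1,\beta}(\Sigma)\to C^{m,\beta-\alpha}(\Sigma)\quad\text{is an isomorphism if $\Lambda$ is large.}
\end{equation}

\section{Continuation of the branch and proof of Theorem \ref{th:global}}\label{s:cont}

In this section and the next one, $\sL$ is rectangular. By scaling we assume that $c_0=\min_{i\le M}\rho_i=1$, and we set $\rho_i:=\infty$ for $i>M$. Let $G$ be the group generated by the coordinate reflections $\sigma_1,\dots,\sigma_N$ and by the rotations of the last $N-M$ variables. Let $X\subset C^{1,\beta}(S)$ and $Y\subset C^{\beta-\alpha}(S)$ be the subspaces of $G$-invariant functions. We consider
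\[
\cU:=\{\psi\in X:\ \psi>0,\ \ov{E_\psi}\subset Q\},\qquad \cF:\cU\to Y/\R,\quad\cF(\psi):=\cH_1(\psi)\ \text{mod constants}.
\]
The map $\cF$ is smooth, and its zeros give CNMC lattices. For a zero $\psi$ we write $E=E_\psi$, $\Sigma=\partial E$, $\cE=E+\sL$, $h=H_\cE$ and $R=\max\psi$.

At a zero we identify $S$ with $\Sigma$. Then \eqref{eq:lin} gives $D\cH_1(\psi)u=2J((\theta\cdot\nu)u)$, first for smooth $u$ and then, by approximation in $C^{1,\beta'}$ with $\alpha<\beta'<\beta$, for all $u\in X$. The function $\theta\cdot\nu$ is smooth and positive, and $J$ commutes with $G$. By \eqref{eq:iso}, the operator $D\cH_1(\psi):X\to Y$ is a compact perturbation of an isomorphism. Hence $D\cF(\psi)$ is Fredholm of index one.

By symmetry, $\nu_i=0$ on $\Sigma\cap\{x_i=0\}$, so $x_i$ is a local coordinate on $\Sigma$ near this set. Consequently
\[
\kappa_i:=\nu_i/x_i
\]
is a smooth function on $\Sigma$. We define the set of \emph{monotone solutions} by
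\[
\sS:=\{\psi\in\cU:\ \cF(\psi)=0\ \text{ and }\ \kappa_i>0\text{ on }\Sigma\text{ for }i=1,\dots,N\}.
\]
For $\psi\in\sS$, every line parallel to an axis meets $E$ in a symmetric interval, possibly empty. Therefore
\begin{equation}\label{eq:mon}
x\in E,\quad|y_j|\le|x_j|\ \text{ for all }j\qquad\Longrightarrow\qquad y\in E .
\end{equation}
In particular, $\max_{\ov E}|x_i|=\psi(e_i)$ and $\gap(\psi)=\min_{i\le M}(\rho_i-2\psi(e_i))$.

By the remark after Lemma~\ref{lem:reg}, $\sS$ is relatively open in $\cF^{-1}(0)$. Lemma~\ref{lem:reg} also gives $\varphi_r\to0$ in $C^\infty(S)$, and so $r^{-1}(1+\varphi_r)\in\sS$ for large $r$. The next two results are proved in Section~\ref{s:est}.

\begin{lemma}\label{lem:strict}
If $\cF(\psi)=0$ and $\kappa_i\ge0$ on $\Sigma$, then $\kappa_i>0$ on $\Sigma$.
\end{lemma}

\begin{proposition}\label{prop:est}
There are constants $a\in(0,1)$ and $C$ such that every $\psi\in\sS$ has the following properties.
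\begin{itemize}
\item[(i)] If $i\le M$ and $0<\ell\le\frac18$, then $E$ contains no point $x$ with $x_i\ge\frac{\rho_i}2-a\ell$ and $x_j\ge\ell$ for all $j\neq i$.
\item[(ii)] $R\le C$, $\ -C\le h\le CR^{-\alpha}$, and $\ |E|\ge R^N/C$.
\item[(iii)] If $|E|\ge v>0$ and $0<t<\frac18$, then $|\nu_i|\ge m$ on $\Sigma\cap\{t\le|x_i|\le\frac{\rho_i}2-t\}$ for all $i$. Here $m>0$ depends on $v$ and $t$, but not on $\psi$.
\end{itemize}
\end{proposition}

If $|E|\ge v$, then by (ii) the set $E$ contains a point all of whose coordinates are bounded away from zero. By \eqref{eq:mon}, there is thus $\ell=\ell(v)\in(0,\frac18]$ such that
\begin{equation}\label{eq:cube}
[-2\ell,2\ell]^N\subset E .
\end{equation}
Let $\cT:=\{\pm\frac{\rho_i}2e_i:\ i\le M\}$ be the set of centers of the faces of $Q$.

\begin{lemma}\label{lem:cpt}
Let $v,\eps>0$. Uniformly for $\psi\in\sS$ with $|E|\ge v$ and for $x\in\Sigma$ with $\dist(x,\cT)\ge\eps$, the following holds. The quantities $x\cdot\nu(x)$ and $\dist(x,\partial Q)$ are bounded away from zero, and in a cylinder of fixed size centered at $x$ the set $\cE$ is the subgraph of a function with bounded derivatives of every order.
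\end{lemma}

\begin{proof}
Assume first that $\dist(x,\frac12\sL)\ge\eps$. Then $2t\le|x_i|\le\frac{\rho_i}2-2t$ for some $i$, with $t>0$ depending only on $\eps$ and $N$. By Proposition~\ref{prop:est}(iii) and periodicity, $\nu_i$ has one sign and $|\nu_i|\ge m$ on $\partial\cE\cap B_t(x)$. Hence $x\cdot\nu(x)\ge x_i\nu_i(x)\ge2tm$. Moreover, in a cylinder of fixed size, $\cE$ is a subgraph in the direction $\pm e_i$ with Lipschitz constant at most $1/m$. Since $h$ is bounded, Lemma~\ref{lem:reg} bounds the higher derivatives. This graph is defined over a disc of fixed radius and does not meet $\partial Q$. Thus $x$ stays away from the faces $\{x_j=\pm\rho_j/2\}$ with $j\ne i$, and by the choice of $i$ from the remaining ones as well.

It remains to see that $\Sigma$ stays away from the points $z\in(\frac12\sL\cap\ov Q)\setminus\cT$. For $z=0$ this is \eqref{eq:cube}. Otherwise $z$ has at least two nonzero coordinates. Halving one of them gives a point $z^*\in\partial Q\setminus\frac12\sL$. By \eqref{eq:mon}, if $\Sigma$ came arbitrarily close to $z$, it would come arbitrarily close to $z^*$. This was excluded above.
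\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Let $\sC$ be the connected component of $\sS$ which contains $r^{-1}(1+\varphi_r)$ for all large $r$. Then (i) and (ii) hold.

(iii) The gap is continuous on $\sC$ and tends to $c_0$ as $r\to\infty$. It therefore suffices to show that its infimum is zero. Assume on the contrary that $\gap>d>0$ on $\sC$.

Write $\vol(\psi):=|E_\psi|$. By Proposition~\ref{prop:est}(ii), monotone solutions of small volume have small diameter. By Theorem~\ref{th:small}(i), symmetry and \eqref{eq:volmon}, for small $v>0$ there is exactly one $\psi_0\in\sS$ with $\vol(\psi_0)=v$, and $\psi_0=r^{-1}(1+\varphi_r)\in\sC$. By (B), the operator
\[
X\to(Y/\R)\times\R,\qquad u\mapsto\Bigl(Tu\ \text{mod constants},\ \int_Su\Bigr)
\]
is an isomorphism. After rescaling by $r$, this shows that $(\cF,\vol)$ is a local diffeomorphism at $\psi_0$ if $v$ is small. We fix such a $v$.

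We claim that $\sK:=\{\psi\in\sS:\ \vol(\psi)\ge v,\ \gap(\psi)\ge d\}$ is compact. For $\psi\in\sK$, Lemma~\ref{lem:cpt} applies at every point of $\Sigma$. Since $x\cdot\nu=\psi^2(\psi^2+|\nabla\psi|^2)^{-1/2}$, the set $\sK$ is bounded in $C^k(S)$ for every $k$. Any limit point lies in $\cU$, solves $\cF=0$ and has $\kappa_i\ge0$. It belongs to $\sK$ by Lemma~\ref{lem:strict}, and the claim follows.

The component of $\psi_0$ in $\sK$ lies in $\sC$, and hence misses the closed set $\{\gap=d\}$. In a compact metric space, a component is the intersection of the open and closed sets containing it. So there is an open and closed subset $\sK_0$ of $\sK$ which contains $\psi_0$ and misses $\{\gap=d\}$. It is compact, and relatively open in $\{\cF=0,\ \vol\ge v\}$.

Fredholm maps are locally proper \cite{Sm}. We may thus cover $\sK_0$ by finitely many small balls whose union $\cN$ has the following properties: $\ov\cN\subset\cU$, the map $\cF$ is proper and Fredholm of index one on $\ov\cN$, and $\ov\cN\cap\{\cF=0,\ \vol\ge v\}=\sK_0$. By the Sard--Smale theorem \cite{Sm}, applied in each ball, $\cF|_\cN$ has regular values $y$ arbitrarily close to $0$. For such $y$, properness implies that
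\[
\{\psi\in\ov\cN:\ \cF(\psi)=y,\ \vol(\psi)\ge v\}
\]
is a compact subset of $\cN$, and that its points of volume $v$ are close to $\psi_0$. By the inverse function theorem there is exactly one such point, and there the curve $\{\cF=y\}$ crosses $\{\vol=v\}$ transversally. We have found a compact one-dimensional manifold with exactly one boundary point, which is impossible.

(iv) Along a subsequence, $\psi_n(e_i)\to\rho_i/2$ for some $i\le M$. By Proposition~\ref{prop:est}(ii), the sets $E_{\psi_n}$ are uniformly bounded, their volumes are bounded below, and we may assume that their curvatures converge to some $h_*\in\R$. By Lemma~\ref{lem:cpt}, a further subsequence converges, smoothly and with multiplicity one on compact subsets of $\R^N\setminus\cT$, to an open set $E_*\subset Q$ with $\ov{E_*}\cap\partial Q\subset\cT$. The convergence also holds in $L^1$. The set $E_*$ inherits \eqref{eq:mon} and \eqref{eq:cube}, and so it is star-shaped. Local $C^2$ convergence and dominated convergence give $H_{E_*+\sL}=h_*$ on $\partial E_*\setminus\cT$.

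For $0<t<\rho_i/2$, the point $te_i$ lies in $E_{\psi_n}$ for large $n$, and hence in $\ov{E_*}$. Thus $\frac{\rho_i}2e_i$ is a contact point. Finally, suppose that $E_*$ is of class $C^1$ near some contact point $\frac{\rho_k}2e_k$. Then it is tangent to the face there. For small $\ell$, it therefore contains the point with $x_k=\frac{\rho_k}2-\frac{a\ell}2$ and $x_j=2\ell$ for $j\ne k$. So does $E_{\psi_n}$ for large $n$, contradicting Proposition~\ref{prop:est}(i).
\end{proof}

\section{A priori estimates for monotone solutions}\label{s:est}

We keep the notation of Section~\ref{s:cont}. We put $\Sigma_i^+:=\Sigma\cap\{x_i>0\}$ and
\[
s_i(x):=\frac{\rho_i}{2\pi}\sin\frac{2\pi x_i}{\rho_i}\quad\text{for }i\le M,\qquad s_i(x):=x_i\quad\text{for }i>M .
\]

\subsection{Reflection and stability}
The monotonicity of the periodic heat kernel, which is behind the next lemma, also plays a role in \cite{CCM}.

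\begin{lemma}\label{lem:kernel}
For every $R>0$ there is $c_R>0$ such that, for $x\ne y$ in $Q\cap\ov{B_R}$ with $x_i,y_i>0$,
\[
\Gamma_i(x,y):=K_\sL(x-y)-K_\sL(x-\sigma_iy)\ge c_R\,s_i(x)s_i(y)>0 .
\]
\end{lemma}

\begin{proof}
We have $K_\sL(z)=C\int_0^\infty t^{(N+\alpha)/2-1}\prod_j\vartheta_j(t,z_j)\,dt$. Here $\vartheta_j(t,s)=e^{-ts^2}$ for $j>M$. For $j\le M$, Poisson summation and Jacobi's triple product give, with $\omega=e^{-\pi^2/(t\rho_j^2)}$,
\[
\vartheta_j(t,s)=\sum_{k\in\Z}e^{-t(s-k\rho_j)^2}=\frac{\sqrt\pi}{\rho_j\sqrt t}\prod_{n\ge1}(1-\omega^{2n})\Bigl(1+2\omega^{2n-1}\cos\frac{2\pi s}{\rho_j}+\omega^{4n-2}\Bigr).
\]
This is a positive function of $\cos(2\pi s/\rho_j)$ with positive derivative. Since $\cos(\xi-\eta)-\cos(\xi+\eta)=2\sin\xi\sin\eta$, the difference $\vartheta_i(t,x_i-y_i)-\vartheta_i(t,x_i+y_i)$ is positive for all $t$. For $t\in[1,2]$ it is bounded below by a constant times $s_i(x)s_i(y)$. The same is true when $i>M$. The other factors are positive, and bounded below for $t\in[1,2]$.
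\end{proof}

If $w$ is smooth, odd in $x_i$, nonnegative on $\Sigma_i^+$, and vanishes at $x\in\Sigma_i^+$, it follows that
\begin{equation}\label{eq:mp}
Jw(x)=-\int_{\Sigma_i^+}w(y)\Gamma_i(x,y)\,dy\le-c_R\,s_i(x)\int_{\Sigma_i^+}w\,s_i .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:strict}]
Since $\nu_i\not\equiv0$, \eqref{eq:Jnu} and \eqref{eq:mp} give $\nu_i>0$ on $\Sigma_i^+$. Suppose that $\kappa_i(x^0)=0$ at a point with $x_i^0=0$. Then $x^0$ is a minimum point of $\kappa_i$, so $\nu_i=x_i\kappa_i$ vanishes to third order at $x^0$. Let $0\le\chi\le1$ be a standard radial cutoff function, equal to $1$ in $B_\eps(x^0)$ and supported in $B_{2\eps}(x^0)$. In this proof $C$ depends on $\psi$ but not on $\eps$.

We have $\|\chi\nu_i\|_{C^{2,\beta}}\le C\eps^{1-\beta}$. By \eqref{eq:iso}, the function $J(\chi\nu_i)$ has $C^1$ norm at most $C\eps^{1-\beta}$, and it is odd in $x_i$. On the other hand, \eqref{eq:mp} applies to $(1-\chi)\nu_i$ at points of $\Sigma_i^+$ close to $x^0$. At such points,
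\[
0=J(\chi\nu_i)(x)+J((1-\chi)\nu_i)(x)\le(C\eps^{1-\beta}-C^{-1})\,x_i .
\]
This is false for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\psi\in\sS$ and $\zeta(x):=x\cdot\nu(x)$. Then:
\begin{itemize}
\item[(a)] $\int_\Sigma\phi\,J\phi\ge0$ for every smooth $\phi$ which is odd in one of the variables $x_i$.
\item[(b)] $J\zeta\le-\alpha h/2$ on $\Sigma$.
\item[(c)] The area of $\partial\cE\cap B_t(x)$ is at most $C(t^{N-1}+t^N)$ for all $x$ and $t$. In particular, for $0<\ell\le1$,
\[
\int_{\partial\cE}\min\{|x-y|/\ell,1\}^2K(x-y)\,dy\le C\ell^{-1-\alpha}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\kappa_i>0$, we can write $\phi=u\nu_i$ with $u$ smooth and even in $x_i$. By \eqref{eq:Jnu} and \eqref{eq:gs},
\[
\int_\Sigma\phi\,J\phi=\iint_{\Sigma_i^+\times\Sigma_i^+}\nu_i(x)\nu_i(y)\bigl(u(x)-u(y)\bigr)^2\Gamma_i(x,y)\,dx\,dy\ge0 .
\]

(b) We apply \eqref{eq:lin} to the dilations $\lambda E$. Since $H_{\lambda E+\sL}(\lambda x)=\lambda^{-\alpha}H_{E+\lambda^{-1}\sL}(x)$, we obtain
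\[
2J\zeta(x)=-\alpha h-2(N+\alpha)\sum_{p\in\sL_*}\int_E\frac{p\cdot(p-(x-y))}{|x-y-p|^{N+\alpha+2}}\,dy .
\]
If $p_j\ne0$, then $|x_j-y_j|<\rho_j\le|p_j|$. Hence every numerator is positive.

(c) Almost every line parallel to $e_i$ meets $\Sigma$ in at most two points. So the integral of $|\nu_i|$ over $\Sigma\cap B_t(x)$ is at most $Ct^{N-1}$. Summing over $i$ gives the area bound for $t\le1$, since a unit ball meets boundedly many cells. The case $t>1$ follows by covering, and the last inequality by a dyadic decomposition.
\end{proof}

\subsection{Separation from the faces}

\begin{proof}[Proof of Proposition~\ref{prop:est}(i)]
We may assume that $i=1$. Let $\eta$ be smooth, $\sL$-periodic, even in $x_1$ and odd in $x_2$, with $|\eta|\le1$ and $|\nabla\eta|\le C/\ell$. We choose it so that, within $\ov Q$, it is supported in $\{|x_1|\ge\frac{\rho_1}2-2\ell,\ |x_j|\le2\ell\text{ for }j\ge2\}$, and so that
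\[
\eta=1\quad\text{on }[\tfrac{\rho_1}2-\ell,\tfrac{\rho_1}2]\times A,\qquad A:=[\ell/2,\ell]^{N-1}.
\]
The function $\phi=(\eta\operatorname{sgn}x_1)\nu_1$ is smooth on $\Sigma$ and odd in $x_2$. Lemma~\ref{lem:stab}(a) and \eqref{eq:gs} with $w=\nu_1$ give
\begin{multline*}
\iint_{\Sigma_1^+\times\Sigma_1^+}\nu_1(x)\nu_1(y)\bigl(\eta(x)+\eta(y)\bigr)^2K_\sL(x-\sigma_1y)\,dx\,dy\\
\le\iint_{\Sigma\times\Sigma}\bigl(\eta(x)-\eta(y)\bigr)^2K_\sL(x-y)\,dx\,dy\le C\ell^{N-1}\ell^{-1-\alpha}.
\end{multline*}
In the last step we used the periodicity of $\eta$ and Lemma~\ref{lem:stab}(c).

Suppose that $E$ contains a point as in the statement, for some $a\in(0,1)$. By \eqref{eq:mon}, over $A$ the hypersurface $\Sigma_1^+$ is a graph contained in $\{\frac{\rho_1}2-a\ell\le x_1<\frac{\rho_1}2\}$. On it, $\nu_1$ times surface measure is the Lebesgue measure of $A$. Keeping only the term $p=\rho_1e_1$ in $K_\sL$, we see that the left-hand side is at least
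\[
\int_A\int_A\bigl(|x'-y'|^2+4a^2\ell^2\bigr)^{-(N+\alpha)/2}dx'dy'\ge C^{-1}\ell^{N-1}(a\ell)^{-1-\alpha}.
\]
This is impossible if $a$ is a small enough constant.
\end{proof}

\subsection{Bounds for the curvature and the diameter}

\begin{proof}[Proof of Proposition~\ref{prop:est}(ii)]
\emph{Step 1: comparison with balls.}
If $B_b\subset E$, we enlarge this ball until it touches $\Sigma$ and obtain $h\le H_Bb^{-\alpha}$. Next let $B'$ be an open ball of radius $b$, or a half-space with $b=\infty$, which is disjoint from $\cE$ and touches $\partial\cE$ at $x$. Then
\begin{equation}\label{eq:ext}
h+H_Bb^{-\alpha}=2\int_{\R^N\setminus(\cE\cup B')}K(x-y)\,dy\ge2t^{-N-\alpha}\,|B_t(x)\setminus(\cE\cup B')|
\end{equation}
for all $t>0$. Since $B'$ covers at most half of $B_t(x)$, it follows that
\begin{equation}\label{eq:dens}
|\cE\cap B_t(x)|\ge\tfrac14|B_t|\qquad\text{if }\ t^\alpha(\max\{h,0\}+b^{-\alpha})\le1/C .
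\end{equation}

By part (i) with $\ell=\frac18$, the ball of radius $a/8$ centered at $(\frac{\rho_1}2,\frac14,\dots,\frac14)$ is disjoint from $\cE$. If $M<N$, so are its translates in the direction $e_N$. Moving this ball until it touches $\partial\cE$, we deduce from \eqref{eq:ext} that $h\ge-C$.

\emph{Step 2: a lower bound for the volume away from the origin.}
Put $\Lambda:=\max\{h,R^{-\alpha}\}$. We show that either (ii) holds or, for some index $i$,
\begin{equation}\label{eq:mass}
\bigl|\{y\in E:\ s_i(y)\ge R/C\}\bigr|\ge\Lambda^{-N/\alpha}/C .
\end{equation}
Since $Q$ is bounded in the first $M$ variables, we can fix $R_1\ge2$ such that $R>R_1$ forces $M<N$ and $\psi(e_N)\ge R/2$.

Assume first that $R\le R_1$. Choose $i$ with $\psi(e_i)\ge R/\sqrt N$, and let $b:=R/C$ with $C$ so large that $4b\le\min\{\psi(e_i),\frac14\}$. If $(b,\dots,b)\in E$, then $B_b\subset E$, and (ii) follows from Step~1. Otherwise, by \eqref{eq:mon}, the ball of radius $b$ centered at $(2b,\dots,2b)$ is disjoint from $\cE$. We move its center along the segment towards $2be_i\in E$. It first touches $\Sigma$ at a point $x$ with $b\le x_i\le3b$ and $|x_j|\le3b$ for all $j$. Now \eqref{eq:dens}, with $t=\Lambda^{-1/\alpha}/C\le b/2$, gives \eqref{eq:mass}.

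Assume next that $R>R_1$. Let $x:=\psi(e_N)e_N$ and $B':=\{y_N>x_N\}$. By Step~1, the complement of $\cE\cup B'$ contains a ball of radius $a/8$ at bounded distance from $x$. Hence \eqref{eq:ext} gives
\begin{equation}\label{eq:hpos}
h\ge1/C\qquad\text{if }R>R_1 .
\end{equation}
Then \eqref{eq:dens}, with $t=\Lambda^{-1/\alpha}/C\le\frac12$, gives \eqref{eq:mass} for $i=N$.

\emph{Step 3: a moment inequality.}
Assume \eqref{eq:mass}. Fix an odd integer $k>N/\alpha$, and put $\mu_m:=\int_\Sigma|s_i|^m\zeta$. The function $s_i^k\zeta$ is odd in $x_i$, and $\zeta>0$. By Lemma~\ref{lem:stab}(a),(b) and \eqref{eq:gs} with $w=\zeta$,
\[
\alpha h\,\mu_{2k}\le\iint_{\Sigma\times\Sigma}\zeta(x)\zeta(y)\bigl(s_i(x)^k-s_i(y)^k\bigr)^2K_\sL(x-y)\,dx\,dy\le2k^2\mu_{2k-2}\sup_\Sigma I,
\]
where $I(x):=\int_\Sigma\zeta(y)(s_i(x)-s_i(y))^2K_\sL(x-y)\,dy$.

Let $g(z):=\min\{|z|,R\}^2K(z)$, which belongs to $W^{1,1}(\R^N)$. For $x,y\in\Sigma$ and every $p\in\sL$ we have $|s_i(x)-s_i(y)|\le2\min\{|x-y-p|,R\}$. We apply the divergence theorem to the field $y\mapsto g(x-y-p)\,y$ and use that the sets $E+p$ are disjoint. This yields
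\[
I(x)\le4\sum_{p\in\sL}\int_\Sigma g(x-y-p)\,y\cdot\nu(y)\,dy\le4\int_{\R^N}\bigl(Ng+R|\nabla g|\bigr)=CR^{2-\alpha}.
\]
By H\"older's inequality, $\mu_{2k-2}\le\mu_{2k}^{1-1/k}\mu_0^{1/k}$. Hence
\[
h\,(\mu_{2k}/\mu_0)^{1/k}\le CR^{2-\alpha}.
\]
Here $\mu_0=N|E|\le CR^N$. Choosing $j\ne i$ and using $\zeta\ge x_j\nu_j$ together with \eqref{eq:mass}, we also get
\[
\mu_{2k}\ge\int_\Sigma s_i^{2k}x_j\nu_j=\int_Es_i^{2k}\ge R^{2k}\Lambda^{-N/\alpha}/C .
\]
Altogether, $hR^\alpha\le C(\Lambda R^\alpha)^{N/(\alpha k)}$. Since $N/(\alpha k)<1$, it follows that $\Lambda R^\alpha\le C$, whether $\Lambda=h$ or $\Lambda=R^{-\alpha}$. Thus $h\le CR^{-\alpha}$. Then \eqref{eq:hpos} gives $R\le C$, and \eqref{eq:mass} gives $|E|\ge R^N/C$.
\end{proof}

\subsection{The gradient estimate}
The key point is the following one-sided bound. It requires no control on the curvature of $\Sigma$ other than the value of $h$.

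\begin{lemma}\label{lem:cutoff}
Let $\psi\in\sS$, and let $\phi$ be a smooth $\sL$-periodic function on $\R^N$ with bounded $C^2$ norm and $|\nabla\phi|^2\le C_1|\phi|$. Then $J\phi(x)\le C_2$ at every $x\in\Sigma$ with $\phi(x)\ge0$. The constant $C_2$ depends only on $N$, $\alpha$, $\sL$ and on bounds for $C_1$, $\|\phi\|_{C^2}$ and $|h|$.
\end{lemma}

\begin{proof}
Fix $x$, write $n:=\nu(x)$, and set
\begin{gather*}
q:=\frac12\int_{\partial\cE}|n-\nu(y)|^2K(x-y)\,dy,\qquad
\mathbf b:=PV\int_{\partial\cE\cap B_1(x)}(x-y)K(x-y)\,dy,\\
A_{jl}:=PV\int_{\partial\cE\cap B_1(x)}(x_j-y_j)\,\nu_l(y)K(x-y)\,dy .
\end{gather*}
By periodicity, Taylor's formula and Lemma~\ref{lem:stab}(c),
\begin{equation}\label{eq:Jphi}
J\phi(x)=PV\int_{\partial\cE}(\phi(x)-\phi(y))K(x-y)\,dy-q\phi(x)\le|\nabla\phi(x)|\,|\mathbf b|-q\phi(x)+C .
\end{equation}

The matrix $A$ is symmetric. Indeed, the field $y\mapsto K(x-y)\bigl((x_j-y_j)e_l-(x_l-y_l)e_j\bigr)$ is divergence free and tangent to the spheres centered at $x$, and we may integrate over $\cE\cap(B_1(x)\setminus B_\eps(x))$. Similarly, the field $(y-x)K(x-y)$ has divergence $-\alpha K(x-y)$. Integrating over the same region and over its complement in the annulus gives $\tr A=-\frac\alpha2h+O(1)$. Finally, the Cauchy--Schwarz inequality and Lemma~\ref{lem:stab}(c) give $|A_{jl}-\mathbf b_jn_l|\le C\sqrt q$. Therefore
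\[
\mathbf b=An+O(\sqrt q)=A^{\mathsf T}n+O(\sqrt q)=(\mathbf b\cdot n)n+O(\sqrt q),\qquad\mathbf b\cdot n=\tr A+O(\sqrt q).
\]
So $|\mathbf b|\le C(1+\sqrt q)$, and \eqref{eq:Jphi} yields
\[
J\phi(x)\le C\sqrt{\phi(x)}\,(1+\sqrt q)-q\phi(x)+C\le C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}(iii)]
In this proof constants may depend on $v$ and $t$. By part (ii), $|h|\le C$ and $R\le\ov R$ for a constant $\ov R$. Let $\ell$ be as in \eqref{eq:cube}. Over the cube $[\ell,2\ell]^{N-1}$ in the variables other than $x_i$, the hypersurface $\Sigma_i^+$ is a graph. By \eqref{eq:cube} and part (i), its height lies between $2\ell$ and $\frac{\rho_i}2-a\ell$. Hence
\begin{equation}\label{eq:flux}
\int_{\Sigma_i^+}\nu_is_i\ge1/C .
\end{equation}

Let $0\le\chi\le1$ be a smooth function with compact support in $(\frac t2,\frac{\rho_i}2-\frac t2)$, which equals $1$ on $[t,\min\{\frac{\rho_i}2-t,\ov R\}]$. Let $\phi(x):=\chi(x_i)^2$ for $0\le x_i\le\rho_i/2$. We extend $\phi$ to be odd in $x_i$ and, if $i\le M$, periodic. Then Lemma~\ref{lem:cutoff} applies to $\phi$.

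If $\phi$ vanishes on $\Sigma$, there is nothing to prove. Otherwise let $m>0$ be the infimum of $\nu_i/\phi$ over $\Sigma_i^+\cap\{\phi>0\}$. It is attained at a point $x^0$, because $\nu_i>0$ on the compact set $\Sigma_i^+\cap\operatorname{supp}\phi$. The function $w:=\nu_i-m\phi$ is odd in $x_i$, nonnegative on $\Sigma_i^+$, and vanishes at $x^0$, where $s_i(x^0)\ge1/C$. By Lemma~\ref{lem:cutoff}, \eqref{eq:Jnu}, \eqref{eq:mp}, \eqref{eq:flux} and the area bound,
\[
Cm\ge mJ\phi(x^0)=-Jw(x^0)\ge\frac1C\int_{\Sigma_i^+}(\nu_i-m\phi)s_i\ge\frac1C-Cm .
\]
Thus $m\ge1/C$, as claimed.
\end{proof}

\section{Small solutions and the periodic isoperimetric problem}\label{s:small}

From now on the lattice $\sL$ is arbitrary.

\subsection{Uniqueness}
Let $E$ be a smooth bounded open set and let $e\in S$. Let $\lambda_e$ be the infimum of all $\lambda$ such that, for every $\mu>\lambda$, the reflection of $E\cap\{x\cdot e>\mu\}$ in the plane $\{x\cdot e=\mu\}$ is contained in $E$. Let $E'$ be the reflection of $E$ in $\{x\cdot e=\lambda_e\}$. The first step in the proof of \cite[Proposition 3.1]{CFMN} is the inequality
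\begin{equation}\label{eq:CFMN}
\int_{E\triangle E'}|x\cdot e-\lambda_e|\,dx\le C(N,\alpha)\,(\operatorname{diam}E)^{N+\alpha+2}\sup_{x\ne y\in\partial E}\frac{|H_E(x)-H_E(y)|}{|x-y|},
\end{equation}
which does not require $E$ to be connected.

\begin{proof}[Proof of Theorem~\ref{th:small}(i)]
It suffices to consider a sequence of sets $E$ as in the statement whose diameters $d$ tend to zero, and to prove the conclusion for all but finitely many of them. We omit the index. By Lemma~\ref{lem:reg}, $E$ is smooth. We place its barycenter at the origin and write $h=H_{E+\sL}$.

\emph{Step 1: $E$ is close to a ball in $C^1$.}
By \eqref{eq:split} we have $H_E=h+2V_E$, and $|V_E|+|\nabla V_E|\le C|E|$ in $\ov{B_d}\supset\ov E$. Since $E\cap E'$ is symmetric about the critical plane, \eqref{eq:CFMN} gives
\[
|\lambda_e|\,|E|=\Bigl|\int_E(x\cdot e-\lambda_e)\,dx\Bigr|=\Bigl|\int_{E\setminus E'}(x\cdot e-\lambda_e)\,dx\Bigr|\le Cd^{N+\alpha+2}|E| .
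\]
The volume cancels. Hence $\lambda_e\le\eps d$ for all $e\in S$, where $\eps:=Cd^{N+\alpha+1}\to0$.

Let $x\in E$ and $|y|<|x|-2\eps d$. Then $y$ is the reflection of $x$ in the plane with normal $e=(x-y)/|x-y|$ at height
\[
\mu=\frac{|x|^2-|y|^2}{2|x-y|}\ge\frac{|x|-|y|}2>\eps d .
\]
So $y\in E$. With $R:=\sup_E|x|\ge d/2$, this shows that $B_{R-2\eps d}\subset E\subset B_R$.

Next, if $x\in\partial E$ and $x\cdot e>\eps d$, then reflection in the plane through $x$ shows that $\nu(x)\cdot e\ge0$. The choice $e=x/|x|$ gives $x\cdot\nu\ge0$. Moreover, the tangential part $x^\top:=x-(x\cdot\nu)\nu$ satisfies $|x^\top|\le\eps d$. Otherwise we could tilt $e=x^\top/|x^\top|$ slightly towards $-\nu(x)$ and reach a contradiction. It follows that $E/R$ is a radial graph whose radial function tends to $1$ in $C^1(S)$.

\emph{Step 2: conclusion.}
We compare $E$ with the inscribed and circumscribed balls centered at the origin, at their contact points. Since $V_E\to0$, this gives $R^\alpha h\to H_B$. Put $r:=(h/H_B)^{1/\alpha}$. Then $r\to\infty$ and $rE=E_\psi$, where $\psi\to1$ in $C^1(S)$ and $\cH_r(\psi)=H_B$. By Lemma~\ref{lem:reg} and interpolation, $\psi\to1$ in $C^{1,\beta}(S)$.

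Both $\psi$ and $1+\varphi_r$ solve the system
\[
\cH_r(\psi)=H_B,\qquad\int_S\psi(\theta)^{N+1}\theta\,d\theta=0,
\]
in which the second equation fixes the barycenter. Let $w:=\psi-1-\varphi_r$. Subtracting the two systems and using (B), we obtain
\[
\|Tw\|_{C^{\beta-\alpha}(S)}+\Bigl|\int_Sw(\theta)\theta\,d\theta\Bigr|=o(1)\,\|w\|_{C^{1,\beta}(S)} .
\]
The operator $T$ is Fredholm and its kernel is spanned by the coordinate functions. So the left-hand side is at least $\|w\|_{C^{1,\beta}(S)}/C$. Hence $w=0$ eventually, that is, $E=\Omega_r$.
\end{proof}

\subsection{Minimality}
We use two results from \cite{F2M3}. The first is the fractional isoperimetric inequality $P(F)\ge P(B)(|F|/|B|)^{1-\alpha/N}$, together with its quantitative form \cite[Theorem 1.1]{F2M3}:
\begin{equation}\label{eq:qi}
\min_{x\in\R^N}|F\triangle(B+x)|^2\le C\bigl(P(F)-P(B)\bigr)\qquad\text{if }|F|=|B| .
\end{equation}
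The second concerns $\Lambda$-minimizers, that is, bounded sets $E$ with $P(E)\le P(F)+\Lambda|E\triangle F|$ for all bounded $F$. By \cite[Corollary 3.6]{F2M3}, if a sequence of $\Lambda$-minimizers with fixed $\Lambda$ converges to $B$ in $L^1$, then eventually their boundaries are $C^1$ graphs over $S$.

\begin{proof}[Proof of Theorem~\ref{th:small}(ii)]
The first assertion follows from \eqref{eq:volmon}. By scaling, we may consider sets of volume $|B|$ per period for the lattice $r\sL$, with $r$ large. We write $P_r:=P_{r\sL}$. Constants are independent of $r$.

For $F\subset B_6$ we have
\[
\cP(F):=P_r(F+r\sL)=P(F)-I_r(F),\qquad I_r(F):=\int_F\int_F\sum_{p\in\sL_*}K(x-y-rp)\,dx\,dy .
\]
The kernel of $I_r$ is bounded in $C^1(B_{12})$. For $F\subset B_3$ with $\bigl||F|-|B|\bigr|\le|B|/2$, let $\widehat F:=(|B|/|F|)^{1/N}F\subset B_6$. Then
\begin{equation}\label{eq:dil}
|\cP(\widehat F)-\cP(F)|\le C(1+P(F))\,\bigl||F|-|B|\bigr| .
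\end{equation}

\emph{Step 1: choice of a cell.}
Let $\cG$ be $r\sL$-periodic, with volume $m\le|B|$ per period. For every translate $Q'$ of $rQ$,
\[
P(\cG\cap Q')\le P_r(\cG)+C\int_{\cG\cap Q'}\dist(x,\partial Q')^{-\alpha}dx .
\]
The average of the last integral over the translates of $rQ$ by vectors in a period cell of $\R^M$ is at most $Cr^{-\alpha}m$. So there is $Q'$ with
\begin{equation}\label{eq:cell}
P(\cG\cap Q')\le P_r(\cG)+Cr^{-\alpha}m .
\end{equation}
In particular, $P_r(\cG)\ge m^{1-\alpha/N}/C$ for large $r$.

\emph{Step 2: truncation.}
Since $\cP(B)<P(B)$, we only need to consider competitors $\cE$ with $P_r(\cE)\le P(B)$. For such a set, let $m(s):=|B|-|\cE\cap B_s|$ for $s\in[1,2]$. By \eqref{eq:cell} and \eqref{eq:qi}, after a translation we have $m(1)\le Cr^{-\alpha/2}$.

Put $F_s:=\cE\cap B_s$ and $\cG_s:=\cE\setminus(B_s+r\sL)$. The set $\cG_s$ has volume $m(s)$ per period, and $P(F_s)\le P_r(\cE)+P(B_s)\le C$. We have
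\[
P_r(\cE)=\cP(F_s)+P_r(\cG_s)-2\int_{\cG_s\cap rQ}\int_{F_s+r\sL}K(x-y)\,dx\,dy .
\]
The double integral is at most $Cj(s)$, where $j(s):=\int_{\cG_s\cap rQ}(\dist(y,r\sL)-s)^{-\alpha}dy$. By Step~1 and \eqref{eq:dil},
\[
\cP(\widehat F_s)\le P_r(\cE)-m(s)^{1-\alpha/N}/C+Cm(s)+Cj(s).
\]

Suppose that $\cP(\widehat F_s)\ge P_r(\cE)$ for all $s\in[1,2]$. Since $m(1)$ is small, we get $m(s)^{1-\alpha/N}\le Cj(s)$. By Fubini's theorem, $\int_s^{s+t}j\le Ct^{1-\alpha}m(s)$. Hence
\[
m(s+t)^{1-\alpha/N}\le Ct^{-\alpha}m(s)\qquad\text{for }1\le s<s+t\le2 .
\]
For $m_k:=m(2-2^{-k})$ this gives $m_{k+1}\le(C2^{k\alpha}m_k)^{N/(N-\alpha)}$. As $m_0$ is small, $m_k\to0$, and so $m(2)=0$.

We have proved the following alternative. Either a translate of $\cE$ is contained in $B_2+r\sL$, up to a null set, or there is $F\subset B_3$ with $|F|=|B|$ and $\cP(F)<P_r(\cE)$. Now $\cP$ has a minimizer among subsets of $B_3$ of volume $|B|$, by compactness and lower semicontinuity in $L^1$. Therefore $P_r$ has a minimizer. Moreover, every minimizer is a translate of $E+r\sL$, for some $E\subset B_2$ with $|E\triangle B|\le Cr^{-\alpha/2}$.

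\emph{Step 3: regularity.}
We check that such a set $E$ is a $\Lambda$-minimizer, with $\Lambda$ independent of $r$. Let $F$ be bounded. We may assume that $F\subset B_3$. Indeed, $P(F\cap B_3)+P(F\cup B_3)\le P(F)+P(B_3)$, and $P(F\cup B_3)\ge P(B_3)$ by the isoperimetric inequality. Since $P(E)\le C$, we may also assume that $P(F)\le C$ and $|E\triangle F|\le|B|/2$. The claim then follows from $\cP(E)\le\cP(\widehat F)$, from \eqref{eq:dil}, and from $|I_r(E)-I_r(F)|\le C|E\triangle F|$.

Hence $\partial E$ is of class $C^1$ for large $r$. Let $E^t$ be a local graph variation as in Section~\ref{s:prelim}. The function $t\mapsto\cP(\widehat{E^t})$ has a minimum at $t=0$. Differentiating, we find that, weakly near every boundary point,
\[
H_E(x)=h+2\int_E\sum_{p\in\sL_*}K(x-y-rp)\,dy,\qquad h:=\frac1{N|B|}\,\frac d{d\lambda}\Big|_{\lambda=1}\cP(\lambda E).
\]
By Lemma~\ref{lem:reg}, $E$ is smooth and $E+r\sL$ is a CNMC set. The set $r^{-1}E$ has diameter at most $4/r$. By part (i) it is a translate of some $\Omega_{r'}$, and by \eqref{eq:volmon} its volume determines $r'$. Conversely, all translates of a minimizer are minimizers.
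\end{proof}

\section{Unions of round balls}\label{s:round}

\begin{proof}[Proof of Theorem~\ref{th:round}]
We may assume that the given ball is $B$. Denote the other balls by $D_j$, with radii $R_j$ and centers $d_j\omega_j$, where $\omega_j\in S$ and $d_j>1+R_j$. On $S$ we have
\[
H_E=H_B-2U,\qquad U(x):=\sum_j\int_{D_j}K(x-y)\,dy .
\]
We must show that $U$ is not constant on $S$.

For $x\notin\ov{D_j}$, the $j$-th term is a function $\Phi_j$ of $s=|x-d_j\omega_j|^2$. Expanding $K(x-y)$ in powers of $|y-d_j\omega_j|/\sqrt s$ gives
\[
\Phi_j(s)=\sum_{k\ge0}a_kR_j^{N+2k}s^{-k-(N+\alpha)/2}\qquad\text{for }s>R_j^2 .
\]
By Pizzetti's mean value formula, $a_k$ is a positive multiple of the value of $\Delta^kK$ on $S$. This value is positive, because $\Delta|z|^{-\gamma}=\gamma(\gamma+2-N)|z|^{-\gamma-2}$. Thus $\Phi_j$ is decreasing, extends holomorphically to $\{\operatorname{Re}s>R_j^2\}$, and satisfies $|\Phi_j(s)|\le\Phi_j(\operatorname{Re}s)$ there. By Fatou's lemma, $\Phi_j(s)\to\infty$ as $s\downarrow R_j^2$.

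Put
\[
\tau_j:=\frac{1+d_j^2-R_j^2}{2d_j}>1 .
\]
Since $\tau_j\ge\frac12\dist(0,D_j)$ and the family is locally finite, $\tau:=\min_j\tau_j$ is attained, say for $j=1$. Let $\cosh t_*=\tau$ with $t_*>0$. As $N\ge2$, we can choose a unit vector $\omega\perp\omega_1$. For $z\in\mathbb C$ we define
\[
x(z):=\omega_1\cos z+\omega\sin z,\qquad w_j(z):=1+d_j^2-2d_j\,x(z)\cdot\omega_j,\qquad f(z):=\sum_j\Phi_j(w_j(z)).
\]
For real $z$ we have $x(z)\in S$ and $f(z)=U(x(z))$. Moreover, $\operatorname{Re}x(z)=\cosh(\operatorname{Im}z)\,x(\operatorname{Re}z)$, and so
\[
\operatorname{Re}w_j(z)\ge1+d_j^2-2d_j\cosh(\operatorname{Im}z)>R_j^2\qquad\text{for }|\operatorname{Im}z|<t_* .
\]
All but finitely many balls satisfy $\dist(0,D_j)\ge4\tau$. For these, $\operatorname{Re}w_j\ge(d_j-2\tau)^2$ throughout the strip, and therefore
\[
|\Phi_j(w_j(z))|\le\int_{D_j}K(2\tau\omega_j-y)\,dy\le2^{N+\alpha}\int_{D_j}K(y)\,dy .
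\]
These bounds are summable, since the balls are disjoint. Hence $f$ is holomorphic in the strip $\{|\operatorname{Im}z|<t_*\}$.

We now let $z=it$ with $t\uparrow t_*$. Then $w_1(it)$ is real and decreases to $R_1^2$, so the first term of $f$ tends to infinity. For $j\ne1$,
\[
\operatorname{Re}w_j(it)-R_j^2\to2d_j\,(\tau_j-\tau\,\omega_1\cdot\omega_j).
\]
This limit is positive unless $\tau_j=\tau$ and $\omega_j=\omega_1$. To exclude that case, let $\ell:=e^{t_*}$. The equality $\tau_j=\tau$ reads $(d_j-\ell)(d_j-1/\ell)=R_j^2$. Since $d_j>1>1/\ell$, it implies $0<d_j-\ell<R_j$, and so $\ell\omega_j\in D_j$. The same holds for $j=1$. Thus $D_j$ and $D_1$ would both contain $\ell\omega_1$, which is impossible.

Consequently, the sum of the terms with $j\ne1$ stays bounded, and $|f(it)|\to\infty$. So $f$ is not constant in the strip. By the identity theorem it is not constant on the real axis, and hence $U$ is not constant on $S$.
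\end{proof}

\end{document}
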